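\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\refl}{\textsc{Refl}}
\newcommand{\sym}{\textsc{Sym}}
\newcommand{\mult}{\textsc{Mult}}
\newcommand{\braid}{\textsc{Braid}}
\newcommand{\cat}{\textsc{CAT}}
\newcommand{\disc}{\textsc{Disc}}
\newcommand{\diag}{\textsc{Diag}}
\newcommand{\cone}{\textsc{Cone}}

\begin{document}

\title[Complement complexes in dimension three]{Non-positively curved
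complement complexes in complex dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cot\'e and McCammond found a complex euclidean reflection group acting
on $\C^2$ whose hyperplane complement has a choice-free deformation
retraction onto a non-positively curved $2$-complex. In this article
we construct a three-parameter family of such complexes in dimension
three. For every triangle group of type $(p_1,p_2,p_3)$ with at most
one $p_i$ equal to $2$, whether spherical, euclidean or hyperbolic,
the space of triples of points in distinct orbits has a choice-free
deformation retraction onto a non-positively curved complex of
congruent euclidean tetrahedra. The three-strand braid groups of the
corresponding orbifolds are therefore $\cat(0)$ groups. The euclidean
cases give complex euclidean reflection groups acting on $\C^3$, with
linear parts $G(3,3,3)$, $G(4,4,3)$ and $G(6,6,3)$, whose braid groups
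are $\cat(0)$ groups with torsion.
\end{abstract}
\maketitle

\section*{Introduction}

A \emph{complement complex} for a reflection group acting on a complex
$n$-manifold is an invariant $n$-dimensional cell complex onto which
the complement of the mirrors deformation retracts. When it carries an
invariant non-positively curved metric with compact quotient, the
corresponding braid group is a $\cat(0)$ group. Cot\'e and McCammond
used Voronoi cells to build such a complex for the complex euclidean
reflection group whose linear part is $G_4$, and they observed that
their construction breaks down for other groups already in $\C^2$
\cite{CoMc21}. In this article we replace Voronoi cells by an
algebraic construction, and we use it to treat an infinite family of
groups in complex dimension three.

Let $T$ be the orientation-preserving triangle group of type
$(p_1,p_2,p_3)$, where the $p_i\geq 2$ are integers, and let $X$ be
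the sphere, euclidean plane or hyperbolic plane on which it acts. We
call $T$ \emph{admissible} when at most one $p_i$ equals $2$. Only the
finite dihedral groups are excluded. The wreath product
$W=T^3\rtimes\sym_3$ acts on $X^3$ and it preserves the complement $M$
of the \emph{mirrors} $x_i=gx_j$, where $i\neq j$ and $g\in T$.

\begin{main}[Complement complexes]\label{main:complex}
For every admissible triangle group, the mirror complement $M$ has a
$W$-equivariant deformation retraction onto a non-positively curved
piecewise euclidean $3$-complex $K$ on which $W$ acts geometrically.
Every $3$-cell is a Coxeter tetrahedron of type $\wt A_3$ and every
vertex link is the diagonal link of an explicit lattice of rank $4$.
\end{main}

The complex has a short description. The quotient $X/T$ is a Riemann
sphere with three cone points, and these are the roots of a binary
cubic $Q$. A point of $M$ projects to the roots of a second cubic $P$.
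Counted with multiplicity, there are four values of $u$ for which
$P-uQ$ has a repeated root, and $K$ is the set where these four
numbers have the same absolute value. Their arguments supply the
metric. Neither the complex nor the retraction depends on any choice.

The orbifold $M/W$ is the configuration space of three points in the
orbifold $X/T$, and its orbifold fundamental group is the
\emph{three-strand braid group} of $X/T$ \cite{Al02}.

\begin{main}[Orbifold braid groups]\label{main:orbifold}
The three-strand braid group of a sphere with three cone points, at
most one of which has order $2$, acts geometrically on a
$3$-dimensional $\cat(0)$ complex.
\end{main}

The euclidean triangle groups have types $(3,3,3)$, $(2,4,4)$ and
$(2,3,6)$. In these cases the reflections in the mirrors generate a
complex euclidean reflection group acting cocompactly on $\C^3$. Its
linear part is the Shephard-Todd group $G(m,m,3)$ with $m=3$, $4$ or
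$6$, respectively, and we denote it $\refl(\wt G(m,m,3))$. Its braid
group is the fundamental group of its space of regular orbits.

\begin{main}[Complex euclidean braid groups]\label{main:euclidean}
For $m\in\{3,4,6\}$ the hyperplane complement of
$\refl(\wt G(m,m,3))$ deformation retracts onto a non-positively
curved $3$-complex. The group $\braid(\wt G(m,m,3))$ is a $\cat(0)$
group with elements of order $m$.
\end{main}

The complex euclidean reflection groups were classified by Popov
\cite{Po82}, with one later addition \cite{GoMa06}, and Malle studied
their presentations \cite{Ma96}. Their hyperplane complements are
aspherical in complex dimension two by a theorem of Panov and Petrunin
\cite{PaPe16}, and Ion and Roller recently treated the double affine
arrangements of types $A$ and $C$ \cite{IoRo26}. These results do not
provide geometric actions on $\cat(0)$ spaces. In dimension at least
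three, the irreducible complex euclidean braid groups that we know to
have been proved $\cat(0)$ are closely related to central quotients of
classical braid groups. The classical braid groups themselves are
known to be $\cat(0)$ for at most seven strands
\cite{BrMc10,HKS16,Je23}. We do not decide which complex euclidean
braid groups are $\cat(0)$ in general. See Remark~\ref{rem:limits}.

Our methods have several sources. Recording the singular members of a
pencil is an instance of the Lyashko-Looijenga map \cite{Lo74}, and
labeling its fibers by reflection factorizations follows Bessis's work
on finite complex reflection groups \cite{Be15}. The analogous complex
for the classical braid group is Brady's dual braid complex
\cite{Br01}, which Dougherty and McCammond describe using polynomials
with critical values on a circle \cite{DoMc24}. The curvature test is
due to Brady and McCammond \cite{BrMc10}. Our contributions are the
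use of pencils of cubics for these groups, the determination of the
resulting lattices, and the proof that they pass the test.

The first two sections collect general facts about branched covers and
about lattices of rank four. We then introduce the groups, the pencils
and the complex $K$. Next we define a finite geometry of points, lines
and planes and identify it with the vertex link of $K$. The final
section proves the three main results.

\section{Branched covers of multiset spaces}

This section records how a branched cover is recovered from its
unbranched part. The arguments go back to Fox \cite{Fo57}.

\begin{defn}[Multisets]
Let $U$ be $\C$ or $\C^*$ and let $\mult(U)$ be the space of multisets
of size four in $U$. It is a complex manifold, with the coefficients
of monic quartics as coordinates. A multiset is \emph{generic} when
its points are distinct. To form a \emph{standard neighborhood} $N$ of
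a multiset $\mu$, choose disjoint open topological discs around its
distinct points and take all multisets that have as many points in
each disc as $\mu$ does. We write $N^\circ$ for the generic part of
$N$. It is a product of configuration spaces of discs, so shrinking
the discs induces a homotopy equivalence on generic parts.
\end{defn}

\begin{defn}[Branched covers]
In this article a \emph{branched cover} is a holomorphic map
$\pi\colon Z\to\mult(U)$ from a connected complex $4$-manifold with
two properties. It is a covering map over the generic multisets, and
it is the quotient map of a properly discontinuous group action, with
smooth quotient, followed by a proper map with finite fibers.
\end{defn}

\begin{lem}[Fibers]\label{lem:fibers}
Let $N$ be a standard neighborhood of $\mu$. Each component of
$\pi^{-1}(N)$ contains exactly one point over $\mu$ and exactly one
component of $\pi^{-1}(N^\circ)$. As $N$ shrinks, these components
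form neighborhood bases at the points over $\mu$.
\end{lem}

\begin{proof}
Removing a hypersurface does not disconnect a connected complex
manifold, so the components of $\pi^{-1}(N)$ and $\pi^{-1}(N^\circ)$
correspond. For small $N$ the other assertions are standard properties
of finite holomorphic maps and of properly discontinuous actions. They
extend to all $N$ because shrinking $N$ is a homotopy equivalence on
generic parts.
\end{proof}

\begin{lem}[Lifting]\label{lem:lifting}
Let $\phi_s\colon U\to U$, $0\leq s\leq1$, be a homotopy such that
$\phi_0$ is the identity and $\phi_s$ is a homeomorphism for $s<1$.
The induced homotopy of $\mult(U)$ lifts uniquely to a homotopy
$\Phi_s$ of $Z$ starting at the identity. If $\phi_1$ is a
homeomorphism, so is $\Phi_1$.
\end{lem}

\begin{proof}
Covering space theory gives a unique lift over the generic multisets
for $s<1$. Fix $z\in Z$, a time $s_0$, and a standard neighborhood $N$
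of $\phi_{s_0}\pi(z)$. There are a standard neighborhood $N'$ of
$\pi(z)$ and an interval $J$ around $s_0$ with $\phi_s(N')\subset N$
for $s\in J$. Let $Z'$ be the component of $\pi^{-1}(N')$ containing
$z$. The generic part of $Z'$ is connected, so the maps $\Phi_s$ with
$s\in J$ and $s<1$ send it into a single component of $\pi^{-1}(N)$.
Define $\Phi_{s_0}(z)$ to be the point of this component over
$\phi_{s_0}\pi(z)$. By Lemma~\ref{lem:fibers} this is a well-defined
continuous extension, and it is unique by density. For the last
assertion, lift the homotopy $\phi_s^{-1}$ as well.
\end{proof}

The part of a branched cover over the real multisets has a
combinatorial description.

\begin{defn}[Real locus]
Identify the multisets contained in $\R$ with the euclidean cone
$D=\{u_1\leq u_2\leq u_3\leq u_4\}\subset\R^4$. For
$I\subset\{1,2,3\}$ let $D_I$ be the open face on which $u_i=u_{i+1}$
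exactly when $i\in I$. The \emph{real locus} of a finite branched
cover $\pi\colon Z\to\mult(\C)$ is $\pi^{-1}(D)$. Let $F$ be the fiber
over a point of $D_\emptyset$. The braid group $\braid_4$, with its
standard generators $\sigma_1,\sigma_2,\sigma_3$, acts transitively on
$F$ by monodromy. An \emph{$I$-orbit} is an orbit of the subgroup
generated by the $\sigma_i$ with $i\in I$.
\end{defn}

\begin{lem}[Real locus]\label{lem:real}
The real locus is a union of copies of $D$ indexed by $F$. Two copies
are identified along $D_I$ exactly when their indices lie in the same
$I$-orbit.
\end{lem}

\begin{proof}
Each point of $F$ determines a lift of $D_\emptyset$. Let $\mu\in D_I$
and let $N$ be a standard neighborhood formed from round discs
centered at the points of $\mu$. The set $N\cap D_\emptyset$ is
connected, so each lift enters exactly one component of
$\pi^{-1}(N^\circ)$ and extends continuously to $\mu$. The fundamental
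group of $N^\circ$ is generated by the $\sigma_i$ with $i\in I$. Thus
the components, and hence the points over $\mu$, correspond to the
$I$-orbits.
\end{proof}

The cone $D$ is the metric product of the line $\R(1,1,1,1)$ and the
euclidean cone on a spherical triangle. With the induced piecewise
euclidean metric, the real locus is therefore a product
$\R\times\cone(L)$ for a piecewise spherical $2$-complex $L$. We call
$L$ the \emph{real link} of $\pi$. We say that its vertices over $D_I$
with $I=\{1,2,3\}\setminus\{k\}$ have \emph{rank} $k$.

\section{Lattices of rank four}

In this section we put the curvature test of Brady and McCammond into
the form that we need. See \cite{BH99} for background on $\cat(0)$ and
$\cat(1)$ spaces.

\begin{defn}[Diagonal links and spindles]
Let $\lat$ be a finite bounded graded poset of rank $n$. Its
\emph{diagonal link} is the order complex of $\lat\setminus\{0,1\}$,
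with the piecewise spherical metric in which an edge between ranks
$i<j$ has length $\theta<\frac\pi2$ given by
\[\cos^2\theta=\frac{i(n-j)}{j(n-i)}.\]
For $n=4$ each triangle is isometric, preserving ranks, to the
spherical triangle determined by $D$. A \emph{spindle} in an interval
$[a,b]$ is a cycle of at least four distinct elements of the open
interval that goes alternately up and down, such that the two
neighbors of each upper element $y$ are complements in $[a,y]$ and the
two neighbors of each lower element $x$ are complements in $[x,b]$. It
is \emph{short} when its length in the diagonal link of $[a,b]$ is
less than $2\pi$.
\end{defn}

\begin{thm}[{\cite[Theorem B]{BrMc10}}]\label{thm:BM}
The orthoscheme complex of a finite bounded graded poset of rank at
most $4$ is $\cat(0)$ if and only if no interval of the poset contains
a short spindle.
\end{thm}

The diagonal link is the link of an edge in the orthoscheme complex,
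so it is $\cat(1)$ when there are no short spindles. We call the
elements of ranks $1$, $2$ and $3$ \emph{points}, \emph{lines} and
\emph{planes}.

\begin{cor}[Three point test]\label{cor:test}
Let $\lat$ be a finite self-dual graded lattice of rank $4$ in which
any three pairwise collinear points lie in a common plane. Then the
diagonal link of $\lat$ is $\cat(1)$.
\end{cor}

\begin{proof}
A lattice has no spindle with four elements, since both upper elements
would be the join of the two lower ones. In an interval of rank $3$
all edges have length $\frac\pi3$, so no spindle there is short.

It remains to consider $\lat$ itself. Edges between consecutive ranks
have length $\theta=\arccos(1/\sqrt3)>\frac\pi4$, and edges between
points and planes have the greater length $\pi-2\theta$. A short
spindle must therefore be a hexagon with at most one long edge. An
alternating path of short edges that starts at a point visits only
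points and lines, so exactly one long edge is impossible. By
self-duality we may assume that the hexagon consists of three points
and three lines. The points lie in a common plane, and this plane
contains the lines because they are joins of the points. This
contradicts the requirement that the join of two of the lines be $1$.
\end{proof}

\section{Triangle groups and reflection groups}

This section fixes our notation for the groups. From now on the
indices $1$, $2$ and $3$ attached to the triangle are read cyclically.

\begin{defn}[Triangle groups]
Choose a triangle in $X$ with vertices $v_i$ and angles $\pi/p_i$, and
let $\alpha_i$ be the counterclockwise rotation through $2\pi/p_i$
about $v_i$. After replacing the triangle by its mirror image if
necessary, these rotations generate the group
\[T=\langle\alpha_1,\alpha_2,\alpha_3\mid
\alpha_1^{p_1},\ \alpha_2^{p_2},\ \alpha_3^{p_3},\
\alpha_1\alpha_2\alpha_3\rangle.\]
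The stabilizer of $v_i$ is $\langle\alpha_i\rangle$, and any two of
these three subgroups intersect trivially. Let
$\zeta\colon X\to X/T=\C\cup\{\infty\}$ be the quotient map, in a
coordinate for which the cone points $c_i=\zeta(v_i)$ are finite.
\end{defn}

\begin{defn}[Reflections]
We view $W=T^3\rtimes\sym_3$ as the group of $3\times3$ monomial
matrices with entries in $T$. For $i\neq j$ and $g\in T$, the
\emph{reflection} $[ij;g]$ has entry $g$ in position $(i,j)$, entry
$g^{-1}$ in position $(j,i)$, and the identity in the remaining
diagonal position. Its fixed set is the mirror $x_i=gx_j$. Thus
\[M=\{x\in X^3\mid \zeta(x_1),\zeta(x_2),\zeta(x_3)\text{ are distinct}\}.\]
The point $v=(v_1,v_2,v_3)$ lies in $M$. Its stabilizer is the
diagonal group
$A=\langle\alpha_1\rangle\times\langle\alpha_2\rangle\times
\langle\alpha_3\rangle$, and we set
$w=\diag(\alpha_1,\alpha_2,\alpha_3)\in A$.
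\end{defn}

\begin{lem}[The euclidean cases]\label{lem:euclidean}
Suppose that $X=\C$, let $m$ be the largest $p_i$, and let
$G=\refl(\wt G(m,m,3))$ be the group generated by the reflections
$[ij;g]$. Then $G$ has finite index in $W$, it contains $w$, its
linear part is $G(m,m,3)$, and its hyperplane complement is $M$.
\end{lem}

\begin{proof}
The group $G$ contains the permutation matrices, the elements
$\diag(g,g^{-1},1)$ and $\diag(h,1,h^{-1})$, and their commutators
$\diag([g,h],1,1)$. It therefore consists of all matrices whose
entries have trivial product in the finite group $T/[T,T]$. This gives
the first two assertions. The linear parts of the generators are the
reflections of $G(m,m,3)$, which gives the third. Every complex
reflection in $G$ projects to a transposition in $\sym_3$, since
$G(m,m,3)$ has no diagonal reflections. Such a matrix fixes a
hyperplane only when it has the form $[ij;g]$.
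\end{proof}

\section{Pencils of cubics}

In this section we construct two branched covers. One carries the
mirror complement and the other serves as its local model.

\begin{defn}[Singular values]
Let $V\cong\C^4$ be the space of binary cubics, written as polynomials
of degree at most $3$ with roots in $\C\cup\{\infty\}$, and let
$Q=(z-c_1)(z-c_2)(z-c_3)$. For $P\in V$ the discriminant
$\disc(P-uQ)$ is a quartic in $u$ with leading coefficient
$\disc(Q)\neq0$. Its roots form a multiset $\lambda(P)\in\mult(\C)$.
Note that $\lambda(sP+tQ)=s\lambda(P)+t$, and that $P$ has three
distinct roots exactly when $0\notin\lambda(P)$.
\end{defn}

\begin{lem}[The map $\lambda$]\label{lem:lambda}
The map $\lambda\colon V\to\mult(\C)$ has the following properties.
\begin{enumerate}
\item If $P(c_i)=0$ for some $i$, then $\lambda(P)$ is not generic.
\item If $\lambda(P)=\{u,u,u,u\}$, then $P=uQ$.
\item It is a branched cover of degree $24$. The monodromy of $P/Q$
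identifies a generic fiber with the set of sequences of four
transpositions that generate $\sym_3$ and have product $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $P$ is not a multiple of $Q$ and shares $k\leq2$ roots
with it. The rational function $f=P/Q$ has degree $3-k$ and only
simple poles. Since $P-uQ=Q\cdot(f-u)$, the points of $\lambda(P)$ are
the critical values of $f$ together with the values of $f$ at the $k$
common roots. There are at most $(4-2k)+k$ of these, which proves (1).

For (2) we may assume that $u=0$, and we suppose that $P\neq0$. Then
$P$ is not a multiple of $Q$. The function $f$ vanishes at every
common root, so every common root is a double root of $P$, and
$k\leq1$. Thus $f$ has degree at least $2$ and only one critical
value, which is impossible.

The coordinates of $\lambda$ are homogeneous polynomials of degrees
$1$, $2$, $3$ and $4$, and by (2) their only common zero is the
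origin. Hence $\lambda$ is proper and finite of degree $24$. By (1),
the cubics over a generic multiset correspond to the rational
functions of degree $3$ with these four critical values and with poles
$c_1,c_2,c_3$. The poles label the sheets, and their positions fix the
coordinate on the source. By the Riemann existence theorem, these
functions correspond to the sequences in (3). There are $3^3-3=24$
such sequences, so $\lambda$ is unramified over the generic multisets.
\end{proof}

\begin{defn}[The two covers]
Let
\begin{align*}
Y&=\{(P,y)\in V\times\C^3\mid y_i^{p_i}=P(c_i)\text{ for each }i\},\\
\wh M&=\{(x,P)\in M\times V\mid P\neq0\text{ has roots }
\zeta(x_1),\zeta(x_2),\zeta(x_3)\}.
\end{align*}
The three values $P(c_i)$ are independent linear functions, so
$Y\cong\C^4$. The space $\wh M$ is a principal $\C^*$-bundle over $M$.
We also write $\lambda$ for the maps $Y\to\mult(\C)$ and
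$\wh M\to\mult(\C^*)$ that send a pair to $\lambda(P)$.
\end{defn}

\begin{lem}[Local model]\label{lem:model}
Both maps are branched covers, and the first has degree
$24p_1p_2p_3$. Every point of $\wh M$ has a neighborhood that is
isomorphic over $V$ to an open subset of $Y$.
\end{lem}

\begin{proof}
The group $A$ acts on $Y$, with $\alpha_i$ multiplying $y_i$ by
$e^{2\pi\sqrt{-1}/p_i}$, and $Y/A=V$. Similarly,
$\wh M/W=\lambda^{-1}(\mult(\C^*))\subset V$. Both actions are free
where all $P(c_i)\neq0$, so the first assertion follows from
Lemma~\ref{lem:lambda}. Near a point of $\wh M$ with $\zeta(x_j)=c_i$,
the function $P(c_i)$ is a unit times the $p_i$-th power of a local
coordinate at $x_j$. Hence $\wh M$, like $Y$, is locally obtained from
$V$ by extracting a $p_i$-th root of each $P(c_i)$ that vanishes at
the point in question.
\end{proof}

For the rest of the article $L$ denotes the real link of
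$Y\to\mult(\C)$, and $F$ denotes its fiber over a generic real
multiset.

\section{The complement complex}

We now define the complex and show that its local geometry is that of
the cone on $L$. Admissibility is not needed in this section.

\begin{defn}[Complement complex $K$]
Let $\wh K$ be the set of $(x,P)\in\wh M$ for which $\lambda(P)$ lies
on the unit circle $\sph^1$, and let $K$ be its image in $M$. The
group $\sph^1$ acts freely on $\wh K$ by multiplying $P$. This action
rotates $\lambda(P)$, and $K=\wh K/\sph^1$. Rescaling $Q$ or changing
the coordinate on $X/T$ multiplies all four singular values by a
common constant, so $K$ depends only on the action of $T$.
\end{defn}

\begin{prop}[Retraction]\label{prop:retract}
There is a $W$-equivariant deformation retraction from $M$ onto $K$,
and $K/W$ is compact.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:lifting} to $\wh M\to\mult(\C^*)$ and the
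homotopy $\phi_s(u)=u|u|^{-s}$. The lift ends in $\wh K$, and it is
stationary on $\wh K$ because fibers are discrete. By uniqueness it
commutes with $W$ and with $\sph^1$. It also preserves the subset on
which the product of the four singular values has absolute value $1$.
This subset is a principal $\sph^1$-bundle over $M$, so the lift
descends to the required retraction. Finally, $\wh K/W$ is the
preimage in $V$ of a compact set under the proper map $\lambda$.
\end{proof}

\begin{prop}[Geometry of $K$]\label{prop:geometry}
The space $K$ has a $W$-invariant piecewise euclidean cell structure
whose $3$-cells are Coxeter tetrahedra of type $\wt A_3$. It is
locally isometric to open subsets of $\cone(L)$. Its vertices form the
orbit $Wv$, and each has link $L$.
\end{prop}

\begin{proof}
Metrize $\wh K$ by using the arguments of the four singular values as
orthonormal coordinates. Fix $(x,P)\in\wh K$ and choose a proper
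closed arc of $\sph^1$ containing $\lambda(P)$ in its interior. Some
homeomorphism of $\C$, isotopic to the identity, carries this arc
isometrically onto a real interval. Lift it to $Y$ by
Lemma~\ref{lem:lifting} and apply Lemma~\ref{lem:model}. This
identifies a neighborhood of $(x,P)$ in $\wh K$, preserving
coordinates, with an open subset of the real locus
$\R\times\cone(L)$. Small rotations correspond to translations of the
first factor. Since $\sph^1$ acts freely, $K$ is locally isometric to
open subsets of $\cone(L)$.

To see the cells, consider the column
\[\Sigma=\{\theta_1\leq\theta_2\leq\theta_3\leq\theta_4\leq
\theta_1+2\pi\}\subset\R^4,\]
which maps onto the multisets in $\sph^1$. Its quotient by the line
$\R(1,1,1,1)$ is a Coxeter tetrahedron of type $\wt A_3$. By the local
description, each lift of the interior of $\Sigma$ to $\wh K$ extends
to $\Sigma$. These lifts descend to maps of the tetrahedron that cover
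$K$ and meet face to face.

These maps are injective on open faces. Indeed, two points of $\Sigma$
determine the same multiset only when they differ by a power of the
shift $\tau(\theta)=(\theta_2,\theta_3,\theta_4,\theta_1+2\pi)$. If a
lift identifies two points of an open face that differ by $\tau^k$,
then by uniqueness of lifts it is invariant under $\tau^k$ on the
whole face. Now $\tau^k$ translates the central line of this face by
$\frac{k\pi}{2}(1,1,1,1)$. Since $\sph^1$ acts freely, $k$ is a
multiple of $4$, and so $\tau^k$ acts trivially on the tetrahedron.

The vertices are the points where all four singular values agree. By
Lemma~\ref{lem:lambda} this means that $P$ is a multiple of $Q$, or
equivalently that $x\in Wv$. Such points correspond to the cone point
of $\cone(L)$.
\end{proof}

\section{Points, lines and planes}

This section defines the lattice in Theorem~\ref{main:complex}. From
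now on $T$ is admissible.

\begin{defn}[The poset $\lat$]\label{def:lattice}
The \emph{points of type $i$} are the reflections
\[s_i(a,b)=[i,i+1;\ \alpha_i^a\alpha_{i+1}^{-b}],\qquad
a\in\Z/p_i,\quad b\in\Z/p_{i+1}.\]
They are distinct because
$\langle\alpha_i\rangle\cap\langle\alpha_{i+1}\rangle$ is trivial.
There are three kinds of \emph{lines}. The \emph{row} $R_i(a)$
consists of the points $s_i(a,*)$, and the \emph{column} $C_i(b)$
consists of the points $s_i(*,b)$. The \emph{triads} are the sets
\[\{s_1(n_1+\epsilon,n_2),\ s_2(n_2+\epsilon,n_3),\
s_3(n_3+\epsilon,n_1)\}\]
with $n_i\in\Z/p_i$ and $\epsilon\in\{0,1\}$. The \emph{planes} are
the sets
\[\Pi_i(a,b)=R_{i-1}(a)\cup C_i(b)\cup
\{s_{i+1}(b,a),\ s_{i+1}(b+1,a-1)\}\]
with $a\in\Z/p_{i-1}$ and $b\in\Z/p_{i+1}$. Let $\lat$ consist of the
empty set, the points, the lines, the planes and the set of all
points, ordered by inclusion.
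\end{defn}

Conjugation by $A$ translates the parameters. It preserves $\lat$ and
is transitive on the planes of each type. The definitions are also
symmetric under a cyclic shift of the indices, so it usually suffices
to examine $\Pi_1(0,0)$.

Two distinct points of the same type are collinear exactly when they
share a coordinate. The points $s_i(a,b)$ and $s_{i+1}(a',b')$ are
collinear exactly when their \emph{offset} $a'-b\in\Z/p_{i+1}$ is $0$
or $1$. In both cases the line through them is unique.

\begin{exmp}[A plane]\label{ex:plane}
The points of $\Pi_1(0,0)$ are
\[e_n=s_1(n,0),\quad f_n=s_3(0,n),\quad h_0=s_2(0,0),\quad
h_1=s_2(1,-1),\]
where $n\in\Z/p_1$. It contains the column of the $e_n$, the row of
the $f_n$, and the triads $\{e_n,f_n,h_0\}$ and $\{e_{n+1},f_n,h_1\}$.
The points $h_0$ and $h_1$ are not collinear, and $e_k$ is collinear
with $f_n$ only for $k\in\{n,n+1\}$. Thus every collinear pair in this
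plane lies on one of the listed lines.
\end{exmp}

\begin{lem}[Lattice]\label{lem:lattice}
The poset $\lat$ is a graded lattice of rank $4$.
\end{lem}

\begin{proof}
Every line lies in a plane, and every point of a plane lies on a line
in that plane. It remains to compute intersections. Two distinct lines
share at most one point. By Example~\ref{ex:plane}, a line that shares
two points with a plane lies in it.

Consider distinct planes $\Pi_1(a,b)$ and $\Pi_1(a',b')$. They meet in
a row if $a=a'$ and in a column if $b=b'$. Otherwise their common
points have type $2$. They share two such points only when
$(b',a')=(b+1,a-1)$ and $(b,a)=(b'+1,a'-1)$. This forces $p_2=p_3=2$,
contrary to admissibility.

Now consider $\Pi_1(a,b)$ and $\Pi_2(a',b')$. Their only common point
of type $1$ is $s_1(a',b)$. They have a common point of another type
only when $a-b'=\epsilon\in\{0,1\}$, and then their intersection is
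the triad
\[\{s_1(a',b),\ s_2(b+\epsilon,b'),\ s_3(a,a'-\epsilon)\}.\]
Hence $\lat$ is graded and closed under intersection.
\end{proof}

\begin{lem}[Three points]\label{lem:three}
Any three pairwise collinear points lie in a common plane.
\end{lem}

\begin{proof}
Three such points of the same type lie in a single row or column, and
hence in a plane.

Suppose that exactly two have the same type. By symmetry they lie in a
column $C_1(b)$ or in a row $R_3(a)$. In the first case, the third
point has the form $s_3(a,n)$ or $s_2(b+\epsilon,a-\epsilon)$ for some
$a$, with $\epsilon\in\{0,1\}$. In the second case, it has the form
$s_1(n,b)$ or $s_2(b+\epsilon,a-\epsilon)$ for some $b$. In each case
all three points lie in $\Pi_1(a,b)$.

Finally, suppose that the types are distinct. The three offsets lie in
$\{0,1\}$, so two of them are equal, say to $\epsilon$. After a cyclic
shift of the indices, the points are $s_1(n,b)$,
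$s_2(b+\epsilon,a-\epsilon)$ and $s_3(a,n')$. These also lie in
$\Pi_1(a,b)$.
\end{proof}

\section{The vertex link}

In this section we show that $L$ is the diagonal link of $\lat$. Both
complexes are compared with a set of factorizations of $w$.

\begin{defn}[Hurwitz action]
A \emph{factorization} is a sequence $(r_1,r_2,r_3,r_4)$ of
reflections $[ij;g]$ with product $w$. The generator $\sigma_k$ of
$\braid_4$ acts on factorizations by replacing $(r_k,r_{k+1})$ with
$(r_{k+1},r_{k+1}r_kr_{k+1})$. The \emph{basic factorizations} are the
sequences
\[\big(s_i(1,0),\ s_i(0,0),\ s_{i+1}(0,0),\ s_{i+1}(0,-1)\big)\]
and their conjugates by $A$.
\end{defn}

\begin{defn}[Labels]
Let $(P,y)\in F$. Since no $P(c_i)$ vanishes, no root of $P-uQ$ is
ever a cone point. As $u\to\infty$ along the negative imaginary axis,
one root $z_i(u)$ tends to each $c_i$. Fix a branch of $u^{1/p_i}$
along this axis and a local coordinate $\xi_i$ at $v_i$ with
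$\xi_i^{p_i}=Q\circ\zeta$. Since $uQ(z_i)=P(z_i)$, there is a unique
lift $x_i(u)$ of $z_i(u)$ near $v_i$ for which
$u^{1/p_i}\xi_i(x_i(u))$ tends to $y_i$.

Analytic continuation of $x(u)\in M$ along a loop $\gamma$ replaces it
by $\rho(\gamma)x(u)$, and this defines a homomorphism
$\rho\colon\pi_1(\C\setminus\lambda(P))\to W$. A large clockwise
circle moves each $z_i$ once counterclockwise around $c_i$, so it maps
to $w$. A small loop around a singular value exchanges two roots, so
it maps to a reflection. The images of the four standard generators
therefore form a factorization, which we call the \emph{label} of
$(P,y)$.
\end{defn}

The lifts $x_i(u)$ vary continuously with $(P,y)$. With the
appropriate orientation convention for the $\sigma_k$, the labeling
therefore carries the monodromy action on $F$ to the Hurwitz action.
It carries the action of $A$ on $F$ to conjugation.

\begin{lem}[Labels]\label{lem:labels}
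The labeling is injective and its image contains every basic
factorization.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lambda} some $(P,y)\in F$ has a label that projects
to the sequence $(12),(12),(23),(23)$ in $\sym_3$. We show that this
label is basic.

Remove the points of $X$ that lie over the cone points and pass to the
universal cover. The triangle lifts to an ideal triangle, and $T$ is
replaced by the free group
$\wt T=\langle a_1,a_2,a_3\mid a_1a_2a_3\rangle$, where $a_i$ maps to
$\alpha_i$ and fixes the $i$-th ideal vertex. Lift each $x_i(u)$ into
the cusp at that vertex. The roots avoid the cone points, so the label
lifts to an equation
\[[12;g]\,[12;h]\,[23;k]\,[23;l]=\diag(a_1,a_2,a_3)\]
with $g,h,k,l\in\wt T$. The left side equals
$\diag(gh^{-1},\,g^{-1}hkl^{-1},\,k^{-1}l)$. Thus $g=a_1h$,
$l=ka_3$, and
\[(ka_3k^{-1})(h^{-1}a_1h)=a_3a_1.\]

By Artin's characterization of braid automorphisms
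\cite[Theorem~1.9]{Bi74}, an endomorphism of the free group on $a_3$
and $a_1$ that conjugates each generator and fixes their product is
induced by a pure two-strand braid. It is therefore conjugation by a
power of $a_3a_1=a_2^{-1}$. Since each $a_i$ generates its own
centralizer, we obtain $h=a_1^{n_1}a_2^{-n_2}$ and
$k=a_2^{n_2}a_3^{-n_3}$ for some integers $n_i$. The label is then
\[\big(s_1(n_1+1,n_2),\ s_1(n_1,n_2),\ s_2(n_2,n_3),\
s_2(n_2,n_3-1)\big),\]
which is basic. Applying $A$, and repeating the argument with the
indices shifted, produces all of the basic factorizations.

Two points of $F$ with this label have the same cubic by
Lemma~\ref{lem:lambda}. They therefore differ by an element of $A$
that centralizes $s_1(n_1,n_2)$ and $s_2(n_2,n_3)$, and such an
element is trivial. Since the labeling is equivariant and $\braid_4$
is transitive on $F$, it is injective.
\end{proof}

\begin{prop}[Vertex link]\label{prop:link}
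The complex $L$ is isometric to the diagonal link of $\lat$, and
$\lat$ is self-dual.
\end{prop}

\begin{proof}
We identify $F$ with its set of labels. Two facts suffice to compute
the Hurwitz action. First, in a row or column, conjugating the point
with parameter $k$ by the point with parameter $n$ gives the point
with parameter $2n-k$. Second, the points $[12;g]$, $[23;h]$ and
$[31;k]$ of a triad satisfy $ghk=1$. For $\epsilon=1$ this is the
relation $\alpha_1\alpha_2\alpha_3=1$. A diagonal matrix therefore
conjugates the points of a triad to the three transpositions, so each
of them conjugates the other two to one another.

Use the notation of Example~\ref{ex:plane} and start with the basic
factorization $(e_1,e_0,h_0,s_2(0,-1))$. Its $\{1,2\}$-orbit consists
of the following triples, each followed by $s_2(0,-1)$. The triples
are listed beside the line through their first two entries.
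\[
\begin{array}{c|l}
\text{line}&\text{triples}\\ \hline
C_1(0)&(e_{n+1},e_n,h_0)\text{ for all }n\\
R_3(0)&(f_{n+1},f_n,h_1)\text{ for all }n\\
\{e_n,f_n,h_0\}&(e_n,h_0,f_{n-1}),\ (h_0,f_n,f_{n-1}),\
(f_n,e_n,f_{n-1})\\
\{e_{n+1},f_n,h_1\}&(e_{n+1},f_n,e_n),\ (f_n,h_1,e_n),\
(h_1,e_{n+1},e_n)
\end{array}
\]
Indeed, $\sigma_1$ cyclically permutes the triples beside each line,
and $\sigma_2$ acts as follows.
\begin{gather*}
(e_{n+1},e_n,h_0)\mapsto(e_{n+1},h_0,f_n)\mapsto(e_{n+1},f_n,e_n)
\mapsto(e_{n+1},e_n,h_0),\\
(f_n,f_{n-1},h_1)\mapsto(f_n,h_1,e_n)\mapsto(f_n,e_n,f_{n-1})
\mapsto(f_n,f_{n-1},h_1),\\
(h_0,f_{n+1},f_n)\mapsto(h_0,f_n,f_{n-1}),\qquad
(h_1,e_{n+1},e_n)\mapsto(h_1,e_n,e_{n-1}).
\end{gather*}
Recording the first entry and the line through the first two entries
is a bijection from these $8p_1$ triples to the incident point-line
pairs in $\Pi_1(0,0)$.

By symmetry and Lemma~\ref{lem:labels}, every flag consisting of a
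point, a line and a plane $\Pi_i(a,b)$ determines in this way an
element of $F$ with last entry $s_{i+1}(b,a-1)$. The last entry
determines the plane, so distinct flags give distinct elements. There
are $p_{i-1}p_{i+1}$ planes of type $i$, and hence $24p_1p_2p_3$ flags
in total. This is the size of $F$, so the flags are in bijection with
$F$.

We claim that two flags lie in the same $I$-orbit exactly when they
agree in all ranks outside $I$. The computation above proves this for
$I\subset\{1,2\}$.

The generator $\sigma_3$ fixes the first two entries, and so it fixes
the point and the line. We check that it is transitive on the planes
through the line. The column $C_1(0)$ lies in $p_3$ planes. The
corresponding last two entries $s_2(0,0)$ and $s_2(0,-1)$ have a
$\sigma_3$-orbit of size $p_3$. The row $R_3(0)$ lies in $p_2$ planes,
and the entries $s_2(1,-1)$ and $s_2(0,-1)$ have an orbit of size
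$p_2$. A triad lies in three planes, one of each type. Here the last
two entries project to distinct transpositions, so their orbit has
size at least three. This proves the claim for $I=\{3\}$, and hence
for $I=\{1,3\}$.

For $I=\{2,3\}$, apply $\sigma_1$, $\sigma_2$ and $\sigma_3$ in
succession. The resulting permutation of $F$ is
\[(r_1,r_2,r_3,r_4)\mapsto(r_2,r_3,r_4,w^{-1}r_1w).\]
It carries the elements with a given first entry onto those with a
given last entry, and it carries $\{2,3\}$-orbits to
$\{1,2\}$-orbits. The claim for $\{2,3\}$ thus follows from the claim
for $\{1,2\}$. The remaining case $I=\{1,2,3\}$ is the transitivity of
$\braid_4$ on $F$.

By Lemma~\ref{lem:real}, the complex $L$ is therefore the order
complex of $\lat\setminus\{0,1\}$. The ranks agree, so the metrics
agree. Finally, the half twist in $\braid_4$ conjugates $\sigma_k$ to
$\sigma_{4-k}$. Its action on $F$ induces an automorphism of $L$ that
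reverses ranks, and this is an order-reversing bijection of $\lat$.
\end{proof}

\begin{exmp}[Type $(3,3,3)$]
For $\refl(\wt G(3,3,3))$ the lattice has $27$ points, $72$ lines and
$27$ planes, and each vertex link in $K$ has $648$ triangles.
\end{exmp}

\section{Proofs of Main Theorems}

It remains to assemble the pieces.

\renewcommand{\themain}{\ref{main:complex}}
\begin{main}[Complement complexes]
For every admissible triangle group, the mirror complement $M$ has a
$W$-equivariant deformation retraction onto a non-positively curved
piecewise euclidean $3$-complex $K$ on which $W$ acts geometrically.
Every $3$-cell is a Coxeter tetrahedron of type $\wt A_3$ and every
vertex link is the diagonal link of an explicit lattice of rank $4$.
\end{main}

\begin{proof}
The retraction and the cell structure are given by
Propositions~\ref{prop:retract} and~\ref{prop:geometry}. These also
show that $W$ acts cocompactly by isometries on $K$, and the action is
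properly discontinuous because it is so on $X^3$. By
Proposition~\ref{prop:link}, the vertex link $L$ is the diagonal link
of the self-dual poset $\lat$. Lemmas~\ref{lem:lattice}
and~\ref{lem:three} supply the other hypotheses of
Corollary~\ref{cor:test}, so $L$ is $\cat(1)$ and $\cone(L)$ is
$\cat(0)$. Since $K$ is locally isometric to open subsets of this
cone, it is non-positively curved.
\end{proof}

\renewcommand{\themain}{\ref{main:orbifold}}
\begin{main}[Orbifold braid groups]
The three-strand braid group of a sphere with three cone points, at
most one of which has order $2$, acts geometrically on a
$3$-dimensional $\cat(0)$ complex.
\end{main}

\begin{proof}
The orbifold fundamental group of $M/W$ is the group of all lifts of
elements of $W$ to the universal cover of $M$. By
Theorem~\ref{main:complex} the preimage of $K$ is its universal cover
$\wt K$, and the group of lifts acts geometrically on $\wt K$. The
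complex $\wt K$ is $\cat(0)$ by the Cartan-Hadamard theorem
\cite[II.4.1]{BH99}.
\end{proof}

Theorem~\ref{main:complex} also applies to configurations on closed
surfaces, such as the Klein quartic with its group of $168$
automorphisms.

\begin{cor}[Closed surfaces]
Let a finite group act faithfully and holomorphically on a closed
Riemann surface $S$ of positive genus, with quotient a sphere with
three cone points. The space of ordered triples of points of $S$ in
distinct orbits deformation retracts onto a finite non-positively
curved $3$-complex.
\end{cor}

\begin{proof}
We have $S=X/N$, where $N$ is a torsion-free normal subgroup of finite
index in an infinite, and hence admissible, triangle group. The space
in question is $M/N^3$ and it retracts onto $K/N^3$.
\end{proof}

\renewcommand{\themain}{\ref{main:euclidean}}
\begin{main}[Complex euclidean braid groups]
For $m\in\{3,4,6\}$ the hyperplane complement of
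$\refl(\wt G(m,m,3))$ deformation retracts onto a non-positively
curved $3$-complex. The group $\braid(\wt G(m,m,3))$ is a $\cat(0)$
group with elements of order $m$.
\end{main}

\begin{proof}
Let $G=\refl(\wt G(m,m,3))$. The first assertion follows from
Theorem~\ref{main:complex} and Lemma~\ref{lem:euclidean}. The points
of $M$ with non-trivial $G$-stabilizer lie in a locally finite union
of affine subspaces of complex codimension at least two, so removing
them does not change the fundamental group. The braid group is
therefore the group of all lifts of elements of $G$ to the universal
cover of $M$. Since $G$ has finite index in $W$, this group acts
geometrically on $\wt K$. Finally, $w\in G$ has order $m$ and fixes
$v\in M$. The lift of $w$ that fixes a chosen lift of $v$ also has
order $m$.
\end{proof}

\begin{rem}[Limits of the construction]\label{rem:limits}
When $p_2=p_3=2$ the retraction onto $K$ still exists. However, the
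planes $\Pi_1(0,0)$ and $\Pi_1(1,1)$ meet in two non-collinear points,
so $\lat$ is not a lattice and our curvature argument does not apply.
The restriction to three strands is more fundamental. A pencil of
binary forms of degree $n$ has $2n-2$ singular members while the space
of forms has dimension $n+1$, and these numbers agree only for $n=3$.
Our results say nothing about the groups with linear part $G(m,m,n)$
for $n\geq4$.
\end{rem}

\end{document}
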